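# The trigamma law for the covariance of the narrow-wedge KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Pu proved that the narrow-wedge KPZ height satisfies $\mathrm{Cov}[h(t,x),h(t,0)]\sim t/x$ as $x\to\infty$ with $t$ fixed. We show that this covariance equals $\psi'(x/t)$, where $\psi'$ is the trigamma function, up to a sharp relative error $O((t+t^{4/3})/x^2)$, uniformly in $t>0$. We also identify the next term and allow two different times. This determines the crossover between the decay $t/x$ and the inverse-square decay of the Airy$_2$ covariance.

## 1. Introduction

Let $\xi$ be space-time white noise, let $Z$ solve
$$\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,\cdot)=\delta_0,$$
and put $h=\log Z$ and $C(t,x)=\mathrm{Cov}[h(t,x),h(t,0)]$.

### Previous results

Gu and Pu [GP, Theorem 1.1] proved that $C(t,x)\sim t/x$ as $x\to\infty$ for each fixed $t$. Their theorem has no error term and no uniformity in $t$.

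The long-time limit of $h$ is the Airy$_2$ process. Its covariance is
$$r^{-2}+2\mu r^{-4}+O(r^{-6}),\tag{1.1}$$
where $\mu\approx-1.77$ is the GUE Tracy–Widom mean. The first term is due to Prähofer and Spohn [PS], the expansion to Adler–van Moerbeke [AvM] and Widom [W], and this form of the coefficient to Shinault and Tracy [ST]. Gu and Pu observed that the limits $x\to\infty$ and $t\to\infty$ do not commute, and raised the question of the joint limit.

Later work gives the functional central limit theorem for spatial averages [BCW], the fixed-time covariance asymptotics for flat data [CJ], and covariance–coalescence identities for flat or Brownian data [RSZZ, Zh, GQX]. To my knowledge, [GP, Theorem 1.1] has remained the best result on the decay of $C(t,x)$.

### New results

Write $\psi=\Gamma'/\Gamma$, so that $\psi'(v)=\sum_{n\ge0}(v+n)^{-2}$. Put
$$\ell(t)=\max(t^{1/2},t^{2/3}),\qquad \tau(t)=\ell(t)/t,\qquad m(t)=\mathbb E h(t,0).$$

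**Theorem 1.** The function $m$ is $C^1$, and $\kappa(t):=2m'(t)+\frac1{12}$ satisfies $|\kappa(t)|\le K\tau(t)^2$ for an absolute constant $K$. For each $\gamma\in(2,\frac52)$ there is $K_\gamma$ with the following property. If $0<t_1\le t_2$ and $v:=|\theta_1-\theta_2|\ge\tau(t_1)$, then
$$\Big|\mathrm{Cov}[h(t_1,\theta_1t_1),h(t_2,\theta_2t_2)]-\psi'(v)-\frac{\kappa(t_1)+\kappa(t_2)}2\psi'''(v)\Big|\le K_\gamma\Big(\frac{\tau(t_1)}v\Big)^{\gamma}\psi'(v).$$

**Corollary 2.**

(a) Uniformly in $t>0$ and $x\ge\ell(t)$,
$$C(t,x)=\psi'(x/t)\big(1+O(\ell(t)^2/x^2)\big).$$
The exponent $2$ is optimal.

(b) For fixed $t$ and every $\varepsilon>0$, as $x\to\infty$,
$$C(t,x)=\frac tx+\frac{t^2}{2x^2}+\Big(\frac13+4m'(t)\Big)\frac{t^3}{x^3}+O_{t,\varepsilon}(x^{-7/2+\varepsilon}).$$

(c) For fixed $v>0$, as $t\to\infty$,
$$C(t,vt)=\psi'(v)+\big(\tfrac\mu3+o(1)\big)(t/2)^{-2/3}\psi'''(v).$$
For example, $C(t,t)\to\pi^2/6$.

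(d) Let $\widetilde C_t(r)=(t/2)^{-2/3}C(t,2^{1/3}t^{2/3}r)$. As $t,r\to\infty$ jointly, $\widetilde C_t(r)\sim r^{-2}$ if and only if $r=o(t^{1/3})$. For fixed $r\ge1$, every limit point of $\widetilde C_t(r)$ as $t\to\infty$ is $r^{-2}+2\mu r^{-4}+O(r^{-2-\gamma})$.

The first term of (b) is the theorem of Gu and Pu. Part (d) reproduces both coefficients in (1.1), which the proof does not use.

### Method

We start from the Clark–Ocone representation used in [GP] and work in ray coordinates, which also appear in [BCW]. Section 3 shows that only early noise contributes to the covariance. Section 4 computes the covariance when the later noise is replaced by a Brownian profile, using the jointly invariant measures of [GRSS]. Sections 5 and 6 expand the error of this replacement, using the Gibbs property of [CH].

## 2. Tools

Implicit constants may depend on exponents such as $p,\delta,\gamma$. Unless stated otherwise, they do not depend on times, slopes or positions. We write $p_t$ for the heat kernel, $(\mathcal F_s)$ for the filtration of $\xi$, and $B$ for an independent two-sided standard Brownian motion. Set
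$$H_t(y)=h(t,y),\qquad A_t(y)=H_t(y)-H_t(0)+\frac{y^2}{2t},\qquad \beta(t)=\frac{\ell(t)^2}t=\max\big(1,\sqrt{\ell(t)}\big).$$
We use the elementary bounds
$$\tau(s)\le\tau(S)(S/s)^{1/3}\ \ (s\ge S),\qquad \psi'(\tau(t))\asymp\ell(t),\qquad|\psi^{(n+1)}(v)|\lesssim v^{-n}\psi'(v).\tag{2.1}$$

### Quoted results

**(F1) Green's function** [AJRS; GP, §2]. The Green's function $G(t,x;s,y)$ of the stochastic heat equation is positive and continuous. It depends only on the noise in $(s,t]$, satisfies the Chapman–Kolmogorov identity, and has a law invariant under translations, reflection and time reversal. All positive and negative moments of $G(t,x;s,y)/p_{t-s}(x-y)$ are bounded on bounded time intervals. The Malliavin derivative of $Z$ is $D_{s,y}Z(t,x)=G(t,x;s,y)Z(s,y)$.

With $\bar Z(t,y)=Z(t,y)/p_t(y)$, the shear $\Sigma_\theta$ of the noise preserves its law and filtration, and $\bar Z(s,y)\circ\Sigma_\theta=\bar Z(s,y+\theta s)$. In particular $A_t$ is centered and has stationary increments.

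**(F2) One-point bounds** [CG1, CG2; see also CGH]. For $t\ge1$ and all $p$, $\|h(t,0)+t/24\|_p\lesssim t^{1/3}$.

**(F3) Gibbs property** [CH, Theorem 2.15]. For each $t>0$, $H=H_t$ can be coupled with a continuous curve $H^{(2)}$ as follows. Given $H^{(2)}$ and the values of $H$ outside $(a,b)$, the law of $H$ on $[a,b]$ is that of a Brownian bridge reweighted by $\exp(-\int_a^bR)$, where $R=e^{H^{(2)}-H}$.

**(F4) Jointly invariant measures** [GRSS, Theorem 1.1]. Let $W_1,W_2$ be independent two-sided Brownian motions with drifts $\theta_1<\theta_2$, independent of $\xi$. Put
$$I(y)=\int_{-\infty}^ye^{W_2-W_1},\qquad f_1=W_1,\qquad f_2(y)=W_1(y)+\log\frac{I(y)}{I(0)}.$$
Then $f_i$ is a Brownian motion with drift $\theta_i$. If $h_i(x)=\log\int G(S,x;0,y)e^{f_i(y)}dy$ and $g_i=h_i-h_i(0)$, then $(g_1,g_2)$ has the law of $(f_1,f_2)$.

**(F5) Dufresne's identity** [D]. The variable $1/I(0)$ has the Gamma$(\theta_2-\theta_1)$ law.

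We also use the Clark–Ocone formula and two standard facts about functionals of a Gaussian noise $W$. The first is Pisier's inequality [Pi], $\mathbb E|F-\mathbb EF|\lesssim\mathbb E\|DF\|$. The second is
$$\mathrm{Cov}(F,F')=\int_0^1\mathbb E\big\langle DF(rW+\sqrt{1-r^2}\,W'),DF'(W)\big\rangle\,dr,\tag{2.2}$$
where $W'$ is an independent copy of $W$.

### Consequences of the Gibbs property

Let $\varphi\ge0$ be continuous, piecewise linear and compactly supported. By (F3) and the Cameron–Martin theorem, for $F\ge0$,
$$\mathbb EF(H-\varphi)=\mathbb E\Big[F(H)\exp\Big(-\int\varphi'dH-\tfrac12\int\varphi'^2+\int(1-e^{-\varphi})R\Big)\Big].\tag{2.3}$$
Note that $\int\varphi'dH=\int\varphi'dA_t+t^{-1}\int\varphi$.

Take $F=1$, replace $\varphi$ by $u\varphi$, apply Jensen's inequality, and let $u\downarrow0$. This gives $\mathbb E\int\varphi R\le t^{-1}\int\varphi$, and hence
$$\mathbb E\int_a^bR\le(b-a)/t.\tag{2.4}$$

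Next suppose that $F\ge0$ is bounded and that $u\mapsto F(H+u\varphi)$ has a bounded derivative. Apply (2.3) to $u\varphi$, drop the nonnegative term containing $R$, use $e^x\ge1+x$, and let $u\downarrow0$. We obtain
$$-\mathbb E\Big[F\int\varphi'dH\Big]\le-\mathbb E[\partial_\varphi F].\tag{2.5}$$
If $H$ is instead a Brownian motion with drift and $F$ depends only on its increments, then (2.5) holds with equality.

**Lemma 3.** For all $t>0$ and $y\in\mathbb R$, $\|A_t(y)\|_p\lesssim|y|^{1/2}$. Consequently, for all $\lambda>0$,
$$\Big\|\sup_y\frac{|A_t(y)|}{\sqrt\lambda\,(1+|y|/\lambda)}\Big\|_p\lesssim1.\tag{2.6}$$
The same bounds hold for $B$.

*Proof.* Let $t\le1$ and $\sigma=s(t-s)/t$. The mild equation, Burkholder's inequality and (F1) give
$$\|\bar Z(t,y)-\bar Z(t,0)\|_p^2\lesssim\int_0^t\big(p_{2\sigma}(0)-p_{2\sigma}(sy/t)\big)ds\lesssim\int_0^t\sigma^{-1/2}\min(1,y^2/\sigma)\,ds\lesssim|y|.$$
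The negative moments in (F1) transfer this bound to the logarithm.

Now let $t\ge1$ and $\ell=t^{2/3}$. For $|y|\ge\ell$, use (F2) and stationarity. For $0<y<\ell$, let $\varphi$ rise linearly from $0$ to $\sqrt y$ on $[0,y]$ and fall linearly to $0$ on $[y,y+\ell]$. Then $\int\varphi'^2\le2$, so (2.3) gives $\mathbb E\exp(-\int\varphi'dH)\le e$. Also
$$\int\varphi'dH=\frac{A_t(y)}{\sqrt y}-\frac{\sqrt y}{\ell}\big(A_t(y+\ell)-A_t(y)\big)+\frac1t\int\varphi.$$
The last two terms are bounded in $L^p$. Hence so is the negative part of $A_t(y)/\sqrt y$. This suffices, because $A_t(y)$ is symmetric by reflection and stationarity.

Kolmogorov's criterion now gives $\|\sup_{|y|\le w}|A_t(y)|\|_p\lesssim\sqrt w$. Summing over the scales $w=2^k\lambda$ gives (2.6). ∎

### Localization

Let $\sigma>0$, $\lambda=\ell(\sigma)$ and $\beta=\beta(\sigma)$. Call a random function $X$ *$\sigma$-parabolic about $c$* if
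$$X(c+y)-X(c)=-\frac{ry^2}{2\sigma}+g(y),\qquad r\in[1,2],\qquad|g(y)|\le\beta K(1+|y|/\lambda),$$
where $K\ge1$ is a random variable whose moments are bounded uniformly in the parameters.

**Lemma 4.** Given such an $X$, let $Y$ have density proportional to $e^X$. Then
$$\|Y-c\|_p\lesssim\lambda,\qquad \big\|\mathrm{osc}_{[Y-2\lambda,Y+2\lambda]}X\big\|_p\lesssim\beta.$$

*Proof.* For $u\in[0,1]$ we have $X(c+\lambda u)-X(c)\ge-\beta(1+2K)$. So for $|u|\ge8K$, the conditional density of $(Y-c)/\lambda$ at $u$ is at most
$$\exp\big(-\beta(u^2/2-K|u|-3K-1)\big)\le e^{-u^2/4}.$$
This proves the first bound. The oscillation is $O(\beta K(1+|Y-c|/\lambda))$, which proves the second. ∎

## 3. Only early noise matters

Define
$$M_t^\theta(S)=\mathbb E[h(t,\theta t)\mid\mathcal F_S]\quad(S\le t<\infty),\qquad M_\infty^\theta(S)=\mathbb E_B\log\int Z(S,y)e^{B(y)+\theta y}dy.$$
For $s<t\le\infty$, let $\rho$ be the probability density proportional to $e^X$, where
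$$X(y)=H_s(y)+H'(y),\qquad H'(y)\overset{d}{=}\begin{cases}H_{t-s}(y-\theta t),&t<\infty,\\ B(y)+\theta y,&t=\infty,\end{cases}$$
and the process $H'$ is independent of $\mathcal F_s$. By Lemma 3, $X$ is $\sigma$-parabolic about $\theta s$, with $\sigma=s(1-s/t)$.

The Clark–Ocone integrand of $M_t^\theta(S)$ at $(s,y)$, $s<S$, is $\mathbb E[\rho(y)\mid\mathcal F_s]$. For $t<\infty$ this follows from (F1), as in [GP]. For $t=\infty$, apply the formula with $B$ frozen and then average over $B$. The result has the stated form because, by (F4) and time reversal, $y\mapsto\log\int G(S,z;s,y)e^{B(z)+\theta z}dz$ has the increments of a Brownian motion with drift $\theta$.

Take two pairs $(t_i,\theta_i)$ with $t_1\le t_2\le\infty$, and put $v=|\theta_1-\theta_2|$. Build $X_i,\rho_i,\sigma_i$ from the same $H_s$ and from independent $H_1',H_2'$. Itô's isometry gives
$$\mathrm{Cov}\big[M_{t_1}^{\theta_1}(S),M_{t_2}^{\theta_2}(S)\big]=\int_0^SJ(s)\,ds,\qquad J(s)=\mathbb E\int\rho_1\rho_2.\tag{3.1}$$

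**Proposition 5.** For every $p$,
$$J(s)\lesssim\tau(\sigma_1)\min\big(1,\tau(s)/v\big)^p.$$
Consequently, for $p\ge3$,
$$\int_0^SJ\lesssim\ell(S)\quad(S\le t_1),\qquad\int_S^{t_1}J\lesssim\ell(S)\Big(\frac{\tau(S)}v\Big)^p\quad(S\le t_1/2).\tag{3.2}$$

*Proof.* By reflection, assume $\theta_1\le\theta_2$. Let $P_i$ be the distribution function of $\rho_i$, and let $Y_i$ be conditionally independent samples from $\rho_i$. Put $\lambda_i=\ell(\sigma_i)$ and $\omega_i=\mathrm{osc}_{[Y_i-2\lambda_i,Y_i+2\lambda_i]}X_i$.

For $0<\varepsilon\le\lambda_1$ define
$$\rho^\varepsilon(y)=\frac{\exp(\varepsilon^{-1}\int_y^{y+\varepsilon}X_1)}{\int e^{X_1}},\qquad F_y=P_2(y)\rho^\varepsilon(y).$$
Jensen's inequality gives
$$\rho^\varepsilon(y)\le\varepsilon^{-1}\int_y^{y+\varepsilon}\rho_1.\tag{3.3}$$
Hence $F_y\le1/\varepsilon$, and $\rho^\varepsilon\to\rho_1$ pointwise and in $L^1$. Integration by parts in $y$ gives
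$$\int\rho^\varepsilon\rho_2=\int F_y\,\frac{X_1(y)-X_1(y+\varepsilon)}\varepsilon\,dy.\tag{3.4}$$

Fix $y$. Let $\varphi$ rise linearly from $0$ to $1$ on $[y,y+\varepsilon]$ and then fall linearly to $0$ over a length $\lambda_1$. Then
$$\frac{X_1(y)-X_1(y+\varepsilon)}\varepsilon=-\int\varphi'dX_1+\frac{X_1(y+\varepsilon)-X_1(y+\varepsilon+\lambda_1)}{\lambda_1}.\tag{3.5}$$
The derivative of $\log F_y$ when $H_1'$ is shifted in direction $\varphi$ is $\frac12-\int\varphi\rho_1$. When $H_s$ is shifted, it is $\frac12-\int\varphi\rho_1-\int\varphi\rho_2$. Apply (2.5) to each of these two independent processes, and use $\int\varphi\rho_i\le1-P_i(y)$. This gives
$$-\mathbb E\Big[F_y\int\varphi'dX_1\Big]\le\mathbb E\big[F_y\,(2-2P_1(y)-P_2(y))\big].$$

By (3.3) and the monotonicity of $P_2$, the last term of (3.5) contributes at most $\lambda_1^{-1}\mathbb E[\omega_1\mathbf 1_{Y_2<Y_1}]$ to the expectation of (3.4). Fubini's theorem applies here by (3.3) and Lemma 4. Letting $\varepsilon\to0$, with Fatou's lemma on the left, we get
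$$J(s)\le\mathbb E\int P_2(2-2P_1-P_2)\,dP_1+\lambda_1^{-1}\mathbb E[\omega_1\mathbf 1_{Y_2<Y_1}].$$
The same argument, with space reflected and the indices exchanged, gives
$$J(s)\le\mathbb E\int(1-P_1)(P_1+2P_2-1)\,dP_2+\lambda_2^{-1}\mathbb E[\omega_2\mathbf 1_{Y_2<Y_1}].$$
The two integrals add up to
$$\int d\big[P_2(1-P_1)(P_1+P_2-1)\big]=0.$$

By Lemma 4, $\|\omega_i\|_2/\lambda_i\lesssim\tau(\sigma_i)\le\tau(\sigma_1)$. The centers of $Y_1$ and $Y_2$ are $vs$ apart and $\lambda_i\le\ell(s)$, so $\mathbb P(Y_2<Y_1)\lesssim\min(1,\tau(s)/v)^{2p}$. The Cauchy–Schwarz inequality proves the bound on $J$.

For (3.2), use $\sigma_1\ge\frac12\min(s,t_1-s)$, which gives the first bound at once. In the second, by (2.1), the range $s\le t_1/2$ contributes $O(S\tau(S)^{p+1}v^{-p})$. If $t_1<\infty$, the range $s\ge t_1/2$ contributes $O(t_1\tau(t_1)^{p+1}v^{-p})$, which is no larger. ∎

## 4. The trigamma function

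**Proposition 6.** For $v=|\theta_1-\theta_2|>0$, $S>0$ and $p\ge3$,
$$N(S):=\mathrm{Cov}\big[M_\infty^{\theta_1}(S),M_\infty^{\theta_2}(S)\big]=\psi'(v)+O\big(\ell(S)(\tau(S)/v)^p\big).$$

*Proof.* By (3.1) and (3.2), it suffices to prove that $N(S)\to\psi'(v)$ as $S\to\infty$ with $v$ fixed. So constants in this proof may depend on $v$. Completing the square gives
$$M_\infty^\theta(S)=M_\infty^0(S)\circ\Sigma_\theta+\theta^2S/2.\tag{4.1}$$
We may therefore take $\theta_2=-\theta_1=v/2$. We use the notation of (F4) and compute both sides of
$$\mathrm{Cov}[f_1(-n),f_2(n)]=\mathrm{Cov}[g_1(-n),g_2(n)]\tag{4.2}$$
as $n\to\infty$.

*The left side.* Put
$$k(y,z)=\mathbf 1_{z<y}\frac{I(z)}{I(y)},\qquad Q(a,y)=\int_{-\infty}^ak(y,z)\,dz,\qquad Q(y)=Q(y,y).$$
The process $Q(y)$ is stationary and satisfies $Q'(y)\le1$.

We check that $Q(0)\in L^4$. Let $\varepsilon=\min(1,v/4)$. For $z<0$, $I(z)$ is $e^{(W_2-W_1)(z)}$ times an independent copy of $I(0)$. Hence (F5) gives
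$$\mathbb E\,k(0,z)^4\le\mathbb E\,k(0,z)^\varepsilon\le\big(\mathbb EI(z)^{2\varepsilon}\,\mathbb EI(0)^{-2\varepsilon}\big)^{1/2}\lesssim e^{-\varepsilon v|z|/2},$$
and Minkowski's inequality applies.

Since $I(y)\to\infty$, dominated convergence gives $\mathbb EQ(0,y)\to0$ as $y\to\infty$. By (F5), $\mathbb E\log I(0)=-\psi(v)$. As $\log I(0)$ is convex in the drift $v$, we may differentiate under the expectation:
$$\mathbb EQ(0)=\mathbb E\,\frac{\int_{-\infty}^0|u|e^{(W_2-W_1)(u)}du}{I(0)}=-\partial_v\mathbb E\log I(0)=\psi'(v).$$

Let $D_z$ be the Malliavin derivative with respect to $dW_1(z)$. Direct differentiation gives $D_zf_2(y)=k(y,z)-k(0,z)$. Therefore
$$\mathrm{Cov}[f_1(-n),f_2(n)]=\mathbb E\int_{-n}^0\big(k(0,z)-k(n,z)\big)dz\longrightarrow\psi'(v).$$

*The right side.* Put $u_i(x)=\mathbb E[h_i(x)\mid\xi]-\theta_ix$. This is the spatial translate by $x$ of the square-integrable functional $u_i(0)$ of $\xi$. By time reversal, $\mathrm{Cov}[u_1(0),u_2(0)]=N(S)$. Translations of white noise are mixing, so
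$$\mathrm{Cov}[u_1(-n)-u_1(0),\,u_2(n)-u_2(0)]\to N(S).$$
The law of total covariance and (4.2) now give
$$\psi'(v)-N(S)=\lim_{n\to\infty}\mathbb E\,\mathrm{Cov}[g_1(-n),g_2(n)\mid\xi].\tag{4.3}$$

*The remainder.* Let $Y_i^x$ have density proportional to $G(S,x;0,y)e^{f_i(y)}$, and let $\langle\cdot\rangle$ denote the average over these samples. Then
$$D_zg_1(-n)=\langle\mathbf 1_{z<Y_1^{-n}}\rangle-\langle\mathbf 1_{z<Y_1^0}\rangle,\qquad D_zg_2(n)=\langle k(Y_2^n,z)\rangle-\langle k(Y_2^0,z)\rangle.$$
Since $g_1$ does not depend on $W_2$, we may also condition on $W_2$ in (4.3) and apply (2.2) to $W_1$. The integrand in (2.2) is bounded in absolute value by four terms $\mathbb EQ(Y_1,Y_2)$. Here $Y_1=Y_1^x$ with $x\in\{-n,0\}$, built from the interpolated copy of $W_1$, and $Y_2=Y_2^{x'}$ with $x'\in\{0,n\}$.

Let $S\ge1$. By Lemma 4, $Y_1$ and $Y_2$ are within $O(S^{2/3})$, in every $L^p$, of $x-vS/2$ and $x'+vS/2$ respectively. So the event $E=\{Y_1\le0,\ Y_2\ge vS/4\}$ satisfies $\mathbb P(E^c)\lesssim S^{-2}$. On $E$ we have $Q(Y_1,Y_2)\le Q(0,vS/4)$. In all cases $Q(Y_1,Y_2)\le Q(Y_2)\le1+Q(\lfloor Y_2\rfloor)$, and
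$$\|Q(\lfloor Y_2\rfloor)\|_2\le\sum_{j\in\mathbb Z}\|Q(j)\|_4\,\mathbb P(\lfloor Y_2\rfloor=j)^{1/4}\lesssim S^{2/3}.$$
These bounds also show that the derivatives above are square integrable. They are uniform in $n$ and in the interpolation parameter. Thus
$$|\psi'(v)-N(S)|\lesssim\mathbb EQ(0,vS/4)+S^{-1/3}\to0.\qquad∎$$

## 5. An Edgeworth expansion for the local profile

Write $\iota(y)=y$, and let $\|\cdot\|$ be the supremum norm on $[-w,w]$.

**Proposition 7.** Let $L=t^{2/3}$. There is a number $b_t$ with $|b_t|\lesssim1/L$ such that the following holds for all $w>0$ and $\delta\in(0,\frac12)$. If $\Phi$ is measurable on $C[-w,w]$ and $|\Phi(f)|\le(1+\|f\|/\sqrt w)^2$, then
$$\mathbb E\Phi(A_t)=\mathbb E\Phi(B)+\frac{b_t}2\,\partial_\theta^2\,\mathbb E\Phi(B+\theta\iota)\Big|_{\theta=0}+O\big((w/L)^{3/2-\delta}\big).$$

*Proof.* *Step 1: comparison with a bridge.* Condition as in (F3) on the interval $[0,w]$. The conditional density $\mathcal D$ of $H$ relative to the Brownian bridge is proportional to $\exp(-\int_0^wR)$. Its derivative in a Cameron–Martin direction $\varphi$ is $\mathcal D\int\varphi R$, and $\sup|\varphi|\le\sqrt w\,\|\varphi'\|_{L^2}$. By Pisier's inequality and (2.4), the expected total variation distance to the bridge is
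$$O\Big(\sqrt w\,\mathbb E\int_0^wR\Big)=O(w^{3/2}/t).$$
Passing from $H$ to $A_t$ shifts the bridge by $y(y-w)/2t$, whose Cameron–Martin norm is $O(w^{3/2}/t)$. Hence

$(*)$ On $[0,w]$, the law of $A_t$ is within $O((w/L)^{3/2})$ in total variation of the law of $(y/w)A_t(w)$ plus an independent Brownian bridge.

*Step 2: recursion over scales.* Let $w_k=2^{-k}L$, let $\nu_k$ be the law of $A_t(w_k)/\sqrt{w_k}$, and let $\nu$ be the standard normal law. Let $\mathcal P_r$ be the Mehler kernel, $\mathcal P_r\delta_u=\mathcal N(ru,1-r^2)$. Define
$$d_0=\nu_0-\nu,\qquad d_k=\nu_k-\mathcal P_{1/\sqrt2}\,\nu_{k-1}\quad(k\ge1).$$
Evaluating $(*)$ at the midpoint gives $\|d_k\|_{TV}\lesssim2^{-3k/2}$. Lemma 3 and Hölder's inequality upgrade this to
$$\int(1+|u|^3)\,|d_k|(du)\lesssim2^{-k(3/2-\delta)}.\tag{5.1}$$
Each $d_k$ has total mass zero and first moment zero. Moreover,
$$\nu_n-\nu=\sum_{k=0}^n\mathcal P_{2^{-(n-k)/2}}\,d_k.$$

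Taylor's formula in $r$ gives, for $r\le2^{-1/2}$,
$$\Big\|\mathcal P_r\delta_u-\Big(1+ruz+\frac{r^2}2(u^2-1)(z^2-1)\Big)\nu(dz)\Big\|_{TV}\lesssim r^3(1+|u|^3).$$
The same bound is trivial for $r=1$. Define
$$b_t=L^{-1}\sum_{k\ge0}2^k\int u^2\,d_k(du).$$
By (5.1), $|b_t|\lesssim1/L$, and
$$\Big\|\nu_n-\Big(1+\frac{b_tw_n}2(z^2-1)\Big)\nu\Big\|_{TV}\lesssim\sum_{k\le n}2^{-\frac32(n-k)}2^{-k(\frac32-\delta)}+\sum_{k>n}2^{k-n}2^{-k(\frac32-\delta)}\lesssim2^{-n(\frac32-\delta)}.$$

*Step 3: paths.* Combine this bound with $(*)$. For $w=w_n$, the law of $A_t$ on $[0,w]$ is within $O((w/L)^{3/2-\delta})$ of Wiener measure weighted by
$$1+\tfrac{b_t}2\big(B(w)^2-w\big).$$
This weight is a martingale in $w$, so restriction extends the statement to every $w\le L$.

By stationarity of increments, the statement also holds on $[-w,w]$ when $2w\le L$, with weight $1+\frac{b_t}2((B(w)-B(-w))^2-2w)$. By the Cameron–Martin theorem, integrating $\Phi$ against this weight gives the two main terms of the proposition. The growth of $\Phi$ is handled by Hölder's inequality and Lemma 3, starting from a smaller $\delta$. When $2w>L$, every term in the proposition is $O(w/L)$, and the claim is trivial. ∎

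## 6. Replacing the future by Brownian motion

Let $0<S\le T$, and put
$$\tau=\tau(T),\qquad\zeta=\frac{\tau(T)}{\tau(S)}\le1,\qquad\kappa_T=b_T-\frac1T,\qquad a_{\pm1}=\frac{\kappa_T}{2\tau^2},\qquad a_0=1-\frac{\kappa_T}{\tau^2}.$$
Since $\tau^2=\max(T^{-1},T^{-2/3})$, we have $|\kappa_T|\lesssim\tau^2$ and $|a_j|\lesssim1$.

**Proposition 8.** Let $\gamma<5/2$ and
$$\mathcal E=M^0_{T+S}(S)-m(T)-\sum_{j=-1}^1a_jM_\infty^{j\tau}(S).$$
Then $|\mathbb E\mathcal E|\lesssim\zeta^\gamma\beta(S)$ and $(\mathrm{Var}\,\mathcal E)^{1/2}\lesssim\zeta^\gamma\sqrt{\ell(S)}$.

*Proof.* Fix a small $\delta>0$. Put $\lambda=\ell(S)$, $\beta=\beta(S)$, $L=T^{2/3}$, $w=\lambda\zeta^{-\delta}$ and $q(y)=-y^2/2T$. Let $A_T'$ be an independent copy of $A_T$. Define
$$\mathcal L\Phi=\mathbb E'\Phi(A'_T+q)-\sum_ja_j\mathbb E'\Phi(B+j\tau\iota),$$
where $\mathbb E'$ averages over $A_T'$ and $B$ only. The functional $\mathcal L$ annihilates constants. Set
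$$\Lambda_\infty(f)=\log\int_{\mathbb R}p_Se^f,\qquad\Lambda(f)=\log\int_{-w}^wp_Se^f.$$
By the Chapman–Kolmogorov identity, $\mathcal E=\mathcal L\Lambda_\infty(A_S+\cdot)$.

*Truncation.* Let $\Delta=\Lambda_\infty-\Lambda$. If $Y$ has density proportional to $p_Se^g$ on $\mathbb R$, the derivative of $\Delta$ at $g$ in direction $\varphi$ satisfies
$$|\partial_\varphi\Delta(g)|=\big|\langle\varphi(Y)\rangle-\langle\varphi(Y)\mid|Y|\le w\rangle\big|\le2\Big\langle\mathbf 1_{|Y|>w}\sup_{|y|\le|Y|}|\varphi(y)|\Big\rangle.$$
Let $f$ be any of the four random functions in the definition of $\mathcal L$. Along the segments from $0$ to $f$ and from $f$ to $A_S+f$, the function $\log p_S+g$ is $S$-parabolic about $0$. This follows from (2.6), $S\le T$ and $\tau\lambda=\zeta\beta$.

By Lemma 4, $\mathbb P(|Y|>w)$ is $O(\zeta^p)$ for every $p$. Hölder's inequality therefore gives
$$\|\Delta(f)-\Delta(0)\|_2\lesssim\beta\zeta^3,\qquad\|\Delta(A_S+f)-\Delta(f)\|_2\lesssim\sqrt\lambda\,\zeta^3.$$
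It remains to prove the two bounds for $\mathcal L\Lambda(A_S+\cdot)$.

*Case $S\ge1$.* Here $\beta=\sqrt\lambda$, $\tau^2=1/L$, $w\ge1$ and $w/L=\zeta^{2-\delta}\le1$. Freeze $A_S$, and put
$$\Phi(f)=\Lambda(A_S+f)-\Lambda(A_S),\qquad U(g)=\mathbb E'\Phi(B+g).$$
The functional $\Phi$ is 1-Lipschitz, so $\Phi(B+g)-\Phi(g)$ has $L^2$ norm $O(\sqrt w)$. Differentiating the Cameron–Martin density gives, for $n\ge1$ and directions vanishing at $0$,
$$|D^nU(g)[g_1,\dots,g_n]|\lesssim\sqrt w\prod_i\|g_i'\|_{L^2[-w,w]}.$$
We have $\|q\|\le\sqrt w$, $\|q'\|_{L^2}\lesssim(w/L)^{3/2}$ and $\|\iota'\|_{L^2}^2=2w$. Proposition 7, applied to $\Phi(\cdot+q)/\sqrt w$, gives
$$\mathbb E'\Phi(A_T'+q)=U(q)+\frac{b_T}2D^2U(q)[\iota,\iota]+O\big(\sqrt w\,(w/L)^{3/2-\delta}\big).$$
By the derivative bounds, we may replace $q$ by $0$ on the right within the same error. Taylor's formula gives
$$\sum_ja_jU(j\tau\iota)=U(0)+\frac{\kappa_T}2D^2U(0)[\iota,\iota]+O(\sqrt w\,\tau^4w^2).$$
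Finally, $(b_T-\kappa_T)|D^2U(0)[\iota,\iota]|\lesssim w^{3/2}/T\le\sqrt w\,(w/L)^{3/2}$. So we have the deterministic bound
$$|\mathcal L\Lambda(A_S+\cdot)|\lesssim\sqrt w\,(w/L)^{3/2-\delta}\le\sqrt\lambda\,\zeta^{3-4\delta}.$$

*Case $S<1$.* Here $\lambda=\sqrt S$, $\beta=1$ and $\zeta=\tau\sqrt S$. Checking $T\le1$ and $T\ge1$ separately gives
$$\lambda^{5/2}/T\le\zeta^{5/2},\qquad L/w\le\zeta^{-2},\qquad\|q\|\le\tau^2w^2=\zeta^{2-2\delta}.\tag{6.1}$$

Suppose the Fréchet derivatives of $\Phi$ of orders $1$ to $4$ are bounded by $c$ in the supremum norm, and write $V=\mathbb E'D^2\Phi(B)[\iota,\iota]$. Then
$$\begin{aligned}
\mathbb E'\Phi(A_T'+q)&=\mathbb E'\Phi(A_T')+D\Phi(0)[q]+O\big(c\|q\|(\sqrt w+\|q\|)\big),\\
\mathbb E'\Phi(A_T')&=\mathbb E'\Phi(B)+\tfrac12b_TV+O\big(cw(w/L)^{3/2-\delta}\big),\\
\textstyle\sum_ja_j\mathbb E'\Phi(B+j\tau\iota)&=\mathbb E'\Phi(B)+\tfrac12\kappa_TV+O(c\tau^4w^4),\\
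V&=D^2\Phi(0)[\iota,\iota]+O(cw^{5/2}).
\end{aligned}$$
The second line is Proposition 7 applied to $\Phi-\Phi(0)-D\Phi(0)$; the linear part has mean zero under both laws. The other three lines follow from Taylor's formula and Lemma 3. Combining them with (6.1),
$$\mathcal L\Phi=\frac{D^2\Phi(0)[\iota,\iota]-D\Phi(0)[\iota^2]}{2T}+O(c\,\zeta^{5/2-5\delta}).\tag{6.2}$$

The derivatives of $\Lambda$ at $g$ are joint cumulants under the probability measure $\langle\cdot\rangle_g$ proportional to $p_Se^g$ on $[-w,w]$. So those of orders $1$ to $5$ are bounded by absolute constants. For $\Phi=\Lambda(g+\cdot)$, the numerator in (6.2) equals $-\langle\iota\rangle_g^2$. Symmetry gives $\langle\iota\rangle_0=0$, and differentiating along the segment from $0$ to $g$ gives $|\langle\iota\rangle_g|\le w\|g\|$.

Taking $\Phi=\Lambda$ in (6.2) gives $|\mathcal L\Lambda|\lesssim\zeta^{5/2-5\delta}$. Taking $\Phi=\Lambda(A_S+\cdot)-\Lambda$, for which $c\lesssim\|A_S\|$, gives
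$$|\mathcal L\Lambda(A_S+\cdot)-\mathcal L\Lambda|\lesssim\frac{w^2\|A_S\|^2}T+\|A_S\|\,\zeta^{5/2-5\delta}.$$
By Lemma 3 and (6.1), the right side has $L^2$ norm $O(\sqrt\lambda\,\zeta^{5/2-6\delta})$. Since $\mathcal L\Lambda$ is deterministic, this bounds both the mean and the variance.

In both cases, taking $\delta$ small completes the proof. ∎

### Identification of $\kappa_T$

By time reversal, $\mathbb EM_\infty^0(S)$ is the mean height at $(S,0)$ for Brownian initial data. It is measurable in $S$, and additive in $S$ by (F4). So it equals $c_0S$ for a constant $c_0$.

By (4.1), $\sum_ja_j\mathbb EM_\infty^{j\tau}(S)=(c_0+\kappa_T/2)S$. Also $\zeta^2\beta(S)=S\tau(T)^2$. For $2<\gamma<5/2$, the mean bound of Proposition 8 therefore reads
$$\Big|\frac{m(T+S)-m(T)}S-c_0-\frac{\kappa_T}2\Big|\lesssim\tau(T)^2\zeta^{\gamma-2}.\tag{6.3}$$
Applying this to the pairs $(T,S)$, $(T+S,S)$ and $(T,2S)$ gives
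$$|\kappa_{T+S}-\kappa_T|\lesssim\tau(T)^2\zeta^{\gamma-2}\qquad(S\le T/2).\tag{6.4}$$

As $S\to0$, $\zeta\to0$ locally uniformly in $T$. So $\kappa_T$ is continuous, and $m$ is $C^1$ with $m'(T)=c_0+\kappa_T/2$. Since $\kappa_T\to0$ as $T\to\infty$, (F2) forces $c_0=-1/24$. Hence
$$\kappa_T=2m'(T)+\tfrac1{12}=\kappa(T),$$
which proves the first assertion of Theorem 1.

## 7. Proof of the main results

**Proof of Theorem 1.** By reflection assume $\theta_2=\theta_1+v$, and put $\eta=\tau(t_1)/v\le1$. Choose $\gamma'\in(\gamma,\frac52)$ and $\delta>0$ with $(1-\delta)\gamma'-2\delta\ge\gamma$.

Let $\eta_0>0$ be a small constant. If $\eta\ge\eta_0$, then (3.1), (3.2) and (2.1) show that every term in the theorem is $O(\psi'(v))$, and we are done.

Assume $\eta<\eta_0$, and define $S$ by $\tau(S)=v\eta^\delta$. Put $T_i=t_i-S$ and $\tau_i=\tau(T_i)$. Since $\tau(t_1)/\tau(S)=\eta^{1-\delta}$, for small $\eta_0$ we have $S\le t_1/3$ and
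$$\tau_i\lesssim\eta v,\qquad\tau_i\le v/4,\qquad\frac{\tau_i}{\tau(S)}\lesssim\eta^{1-\delta},\qquad\ell(S)\asymp\psi'(v\eta^\delta)\le\eta^{-2\delta}\psi'(v).$$
By (3.1) and (3.2) with $p=3/\delta$,
$$\mathrm{Cov}[h(t_1,\theta_1t_1),h(t_2,\theta_2t_2)]=\mathrm{Cov}[M_{t_1}^{\theta_1}(S),M_{t_2}^{\theta_2}(S)]+O(\eta^3\ell(S)).$$

Apply Proposition 8 with $T=T_i$ and compose with $\Sigma_{\theta_i}$. Using (4.1),
$$M_{t_i}^{\theta_i}(S)=\text{const}+\sum_ja_{i,j}M_\infty^{\theta_i+j\tau_i}(S)+\mathcal E_i,\qquad(\mathrm{Var}\,\mathcal E_i)^{1/2}\lesssim\eta^{(1-\delta)\gamma'}\sqrt{\ell(S)}.$$
By (3.2), each $M_\infty^\theta(S)$ has variance $O(\ell(S))$. The Cauchy–Schwarz inequality and Proposition 6, again with $p=3/\delta$, give
$$\mathrm{Cov}[h(t_1,\theta_1t_1),h(t_2,\theta_2t_2)]=\sum_{j,k}a_{1,j}a_{2,k}\,\psi'(v+k\tau_2-j\tau_1)+O(\eta^\gamma\psi'(v)).$$

The weights $a_{1,j}a_{2,k}$ are bounded and sum to $1$. Under them, the shift $k\tau_2-j\tau_1$ has vanishing odd moments and second moment $\kappa(T_1)+\kappa(T_2)$. By Taylor's formula and (2.1), the sum equals
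$$\psi'(v)+\frac{\kappa(T_1)+\kappa(T_2)}2\,\psi'''(v)+O(\eta^4\psi'(v)).$$
By (6.4), replacing $\kappa(T_i)$ by $\kappa(t_i)$ costs $O(\eta^{2+(1-\delta)(\gamma'-2)}\psi'(v))$, which is $O(\eta^\gamma\psi'(v))$. ∎

**Proof of Corollary 2.** The variable $(h(t,0)+t/24)/(t/2)^{1/3}$ converges in law to the GUE Tracy–Widom distribution [ACQ]. With (F2), this gives
$$m(t)=-t/24+\mu(t/2)^{1/3}+o(t^{1/3}).$$
In (6.3) take $S=\varepsilon T$, let $T\to\infty$, and then let $\varepsilon\to0$. We obtain
$$\kappa(t)\sim\tfrac\mu3\,(t/2)^{-2/3}.\tag{7.1}$$

Now apply Theorem 1 with $t_1=t_2=t$ and $v=x/t$, so that $\tau(t)/v=\ell(t)/x$.

The bound in (a) follows from $|\kappa|\lesssim\tau^2$ and (2.1). It is optimal because $\kappa(t)\ne0$ for large $t$ and $\psi'''(v)\asymp v^{-2}\psi'(v)$.

Part (b) follows from $\psi'(v)=v^{-1}+\frac12v^{-2}+\frac16v^{-3}+O(v^{-5})$ and $\psi'''(v)=2v^{-3}+O(v^{-4})$. Part (c) follows from (7.1).

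In (d), $v=r(t/2)^{-1/3}$, so (a) gives
$$r^2\widetilde C_t(r)=v^2\psi'(v)\big(1+O(r^{-2})\big).$$
The quantity $v^2\psi'(v)=1+v^2\psi'(v+1)$ tends to $1$ exactly when $v\to0$. The last assertion follows from Theorem 1, (7.1), and the asymptotics $\psi'(v)\sim v^{-2}$ and $\psi'''(v)\sim6v^{-4}$ as $v\to0$. ∎
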